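\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Connection formulas and analytic continuation for elliptic and non-stationary Ruijsenaars functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the connection problem for Shiraishi's non-stationary Ruijsenaars function, for any number of variables and generic spectral parameters. The function is continued from its asymptotic zone to all values of the coordinates, its poles are located, and its transformation under the affine symmetric group is given by explicit theta quotients. For $|q|<1<|\kappa|$ and $|t|\ge|q|$ this holds in the whole disc $|p|<1$. For small $p$ we prove the same for the asymptotically free eigenfunctions of the elliptic Ruijsenaars operators, where one coefficient acquires a factor independent of the coordinates.
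\end{abstract}

\section{Introduction}

Let $N\ge2$, $0<|q|<1$ and $t\in\mathbb C^*$. Write
$$(y)_n=(y;q)_n,\qquad \Theta_p(y)=(y;p)_\infty(p/y;p)_\infty,\qquad \Theta=\Theta_q .$$
Extend the nonzero variables $x_1,\dots,x_N$ and $s_1,\dots,s_N$ to all integer indices by
$$x_{i+N}=p\,x_i,\qquad s_{i+N}=\kappa\, s_i .$$
All congruences are modulo $N$. The ratios $z_a=x_{a+1}/x_a$ satisfy $z_{a+N}=z_a$ and $z_1\cdots z_N=p$. Let $\sigma_a$ exchange the indices $i$ and $i+1$ for all $i\equiv a$. It inverts $z_a$ and multiplies $z_{a\pm1}$ by $z_a$ (by $z_a^2$ if $N=2$). The $\sigma_a$ generate the affine symmetric group $W$.

Let $T_i$ be the shift $x_i\mapsto qx_i$ at fixed $p$. The elliptic Ruijsenaars operator \cite{R} is
$$D=\sum_{i=1}^N\ \prod_{1\le j\le N,\ j\ne i}\frac{\Theta_p(tx_i/x_j)}{\Theta_p(x_i/x_j)}\;T_i .$$
For a difference operator $P$, let $P^s$ be the result of replacing $T_i$ by $t^{i-N}s_iT_i$. Thus $P^s=x^{-\lambda}Px^\lambda$ if $s_i=t^{N-i}q^{\lambda_i}$. One has
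$$D^s=\sum_{i=1}^Ns_iV_iT_i,\qquad
V_i=\prod_{j<i,\ j\not\equiv i}\frac{1-tx_i/x_j}{1-x_i/x_j}\prod_{j>i,\ j\not\equiv i}\frac{1-x_j/tx_i}{1-x_j/x_i},$$
where $j$ runs over $\mathbb Z$. Each $V_i$ is a power series in $z_1,\dots,z_N$ with constant term $1$.

We call $s$ {\it generic} if the following hold:
\begin{itemize}
\item[(G1)] $s_j/s_i\notin q^{\mathbb Z}\cup t^{\pm1}q^{\mathbb Z}$ for $1\le i<j\le N$;
\item[(G2)] $\sum_{i\in I}s_iq^{\gamma_i}\neq0$ for all nonempty $I\subset\{1,\dots,N\}$ and $\gamma\in\mathbb Z^N$;
\item[(G3)] $\sum_{i=1}^Ns_iq^{\gamma_i}\ne\epsilon_0:=\sum_{i=1}^N s_i$ for all nonzero $\gamma\in\mathbb Z^N$.
\end{itemize}

\begin{definition}{\rm(Asymptotically free solution \cite{LNS2})}
Let $\kappa=1$ and let $s$ be generic. We denote by $g(x;s)$ the power series in $z_1,\dots,z_N$ which has constant term $1$, contains no monomial $p^n$ with $n\ge1$, and satisfies $D^sg=\epsilon g$ for some $\epsilon\in\mathbb C[[p]]$.
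\end{definition}
By (G3) the coefficients of $g$ and $\epsilon$ are determined recursively. The series $x^\lambda g$ is a joint eigenfunction of the whole commuting family of Ruijsenaars operators \cite{LNS2}.

Now let $u=(u_i)_{i\le k}$ and $v=(v_i)_{i<k}$, where $v_i=q^{-\theta_i}u_i$ and the $\theta_i$ are nonnegative integers, almost all zero. Put
\begin{equation}
\psi(u,v)=\prod_{i<j\le k}\frac{(tu_j/u_i)_{\theta_i}}{(qu_j/u_i)_{\theta_i}}\ \prod_{i\le j<k}\frac{(qv_j/tu_i)_{\theta_i}}{(v_j/u_i)_{\theta_i}} .
\label{psi}
\end{equation}
A {\it pattern} is an array of nonnegative integers $d^k_i$, $i\le k$, such that
$$d^{k+N}_{i+N}=d^k_i,\qquad d^{k-1}_i\ge d^k_i\quad(i<k),\qquad d^k_i=0\quad(k-i\gg0).$$
Its $k$th row gives $u^k=(q^{-d^k_i}s_i)_{i\le k}$ and $|d^k|=\sum_id^k_i$.

\begin{definition}{\rm(Non-stationary Ruijsenaars function \cite{Sh})}
\begin{equation}
f(x;s)=\sum_{d}\ \prod_{k=1}^N\psi(u^k,u^{k-1})\,z_k^{|d^k|},
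\label{f}
\end{equation}
where the sum is over all patterns.
\end{definition}
This is Shiraishi's series, a generating function for affine Laumon spaces, in the form $f_{N,\infty}$ of ref.~\cite{LNS1}. The summation indices used there are $\theta_{ik}=d^{k-1}_i-d^k_i$. When dealing with $f$ we assume that for some $c,\alpha>0$
\begin{equation}
|1-q^ns_j/s_i|\ge c\,(j-i)^{-\alpha}\qquad\text{for all integers } i<j\text{ and } n .
\label{dio}
\end{equation}
By the Borel--Cantelli lemma this holds for almost all $(s,\kappa)$. If it holds for $s$, then it holds, with another $c$, for each $ws$, $w\in W$.

Finally, set
\begin{gather*}
A(z,\xi)=\frac{\Theta(t)\,\Theta(q\xi z)}{\Theta(q\xi)\,\Theta(qz/t)},\qquad
B(z,\xi)=b(\xi)\frac{\Theta(qz)}{\Theta(qz/t)},\qquad
b(\xi)=\frac{(t\xi)_\infty(q\xi/t)_\infty}{(q\xi)_\infty(\xi)_\infty},\\
\Pi(x)=\prod_{i=1}^N\ \prod_{j>i,\ j\not\equiv i}(qx_j/tx_i)_\infty .
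\end{gather*}
The product $\Pi$ is holomorphic on $\{z\in\mathbb C^N:|p|<1\}$. Our main result is as follows.

\medskip
{\bf Theorem.} {\it There is $r>0$ such that the series $\Pi f$ and $\Pi g$ converge for all $z\in\mathbb C^N$ with $|z_1\cdots z_N|<r$. For every $a$, with $\xi=s_{a+1}/s_a$,
\begin{equation}
f(x;s)=A(z_a,\xi)\,f(\sigma_ax;s)+B(z_a,\xi)\,f(\sigma_ax;\sigma_as).
\label{conn}
\end{equation}
The same formula holds for $g$, with $B$ multiplied by a function of $s$ and $p$ alone.}

\medskip
The precise statements are theorems \ref{th1} and \ref{th2} below.

\begin{remark}\rm
At $p=0$ both series reduce to the Harish-Chandra solution of Macdonald's difference equations \cite{NS}. In that case connection formulas were derived in ref.~\cite{KK} from the braiding of two neighbouring vertex operators of the deformed $W$-algebra, and in ref.~\cite{St} for general root systems. The poles were located in ref.~\cite{NS}. Proposition \ref{braid} below is a braiding relation of the same kind for the coefficients (\ref{psi}).
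\end{remark}

\begin{remark}\rm
For $p\ne0$ the closest results are those of Langmann, Noumi and Shiraishi. They proved convergence of $f$ \cite{LNS1} and of $g$ \cite{LNS2} when all the $z_a$ are small, in the case of $f$ for real $q,\kappa$ on opposite sides of the unit circle and nonreal ratios $s_i/s_j$. As far as we know, the connection coefficients and the location of the poles in $x$ had not been determined for general $N$ and $t$.
\end{remark}

Everything will be reduced to one basic hypergeometric series, so we start with that series.

\section{$A_1$-case}

\subsection{}
Let
$$\phi(z;\xi)=\sum_{n\ge0}\phi_n(\xi)z^n,\qquad \phi_n(\xi)=\frac{(t)_n(t\xi)_n}{(q)_n(q\xi)_n}\Bigl(\frac qt\Bigr)^n .$$
The Macdonald polynomials in two variables \cite{M} are
\begin{equation}
P_{\mu}(x_1,x_2)=x_1^{\mu_1}x_2^{\mu_2}\,\phi(x_2/x_1;\,q^{\mu_2-\mu_1}/t).
\label{two}
\end{equation}
They are eigenfunctions, with eigenvalues $tq^{\mu_1}+q^{\mu_2}$, of
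$$\mathcal M=\frac{tx_1-x_2}{x_1-x_2}T_1+\frac{tx_2-x_1}{x_2-x_1}T_2 .$$
The $\phi_n$ are rational in $\xi$, so the right side of (\ref{two}) remains an eigenfunction for complex $\mu$. For the same reason the Pieri rule gives
\begin{equation}
(1+z)\phi(z;\xi)=\phi(z;\xi/q)+\bigl(1+\phi_1(\xi)-\phi_1(\xi/q)\bigr)\,z\,\phi(z;q\xi).
\label{pieri}
\end{equation}

\subsection{}
Let $L\ge1$ and let $t$ be an indeterminate. At $\xi=q^{-L}$ the coefficients $\phi_n$ with $n\ge L$ have a simple pole, the others are regular, and $\phi_{L+n}(\xi)/\phi_L(\xi)$ takes the value $\phi_n(q^L)$. Hence, coefficientwise,
\begin{equation}
\lim_{\xi\to q^{-L}}(1-q^L\xi)\phi(z;\xi)=C_L\,z^L\phi(z;q^L),\qquad
C_L=\frac{(t)_L(tq^{-L})_L}{(q)_L(q^{1-L})_{L-1}}\Bigl(\frac qt\Bigr)^L .
\label{res}
\end{equation}
Directly from the definitions,
\begin{equation}
\frac{C_{L+1}}{C_L}=\frac qt\,\frac{(1-tq^L)(1-tq^{-L-1})}{(1-q^{L+1})(1-q^{-L})}=\frac{b(\xi/q)}{b(\xi)}\bigg|_{\xi=q^{-L}} .
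\label{ratio}
\end{equation}

\subsection{}
Let $\xi\notin q^{\mathbb Z}$. The function $(qz/t)_\infty\phi(z;\xi)$ is entire in $z$ by \cite[(1.5.4)]{GR}. Watson's connection formula \cite[(4.3.2)]{GR}, applied to $\phi={}_2\phi_1(t,t\xi;q\xi;q,qz/t)$, reads
\begin{equation}
\phi(z;\xi)=A(z,\xi)\,\phi(1/z;\xi)+B(z,\xi)\,\phi(1/z;1/\xi).
\label{watson}
\end{equation}
Since $\Theta(qy)=-y^{-1}\Theta(y)$, we have
\begin{equation}
A(z,q\xi)=\frac{A(z,\xi)}z,\qquad A(qz,\xi)=\frac{A(z,\xi)}{t\xi},\qquad B(qz,\xi)=\frac{B(z,\xi)}t .
\label{quasi}
\end{equation}

\section{Braiding of the branching coefficients}

In this section $t$ and the $u_i$ are in general position. For $u_i=q^{\lambda_i}t^{-i}$ $(1\le i\le k)$ and $v_i=q^{\mu_i}t^{-i}$ $(1\le i<k)$, where $\lambda/\mu$ is a horizontal strip, (\ref{psi}) is Macdonald's branching coefficient $\psi_{\lambda/\mu}$; see \cite[VI.6]{M} and \cite{NS}.

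\subsection{Exchange inside the rows.}

\begin{proposition}\label{swap}
Let $j=i+1<k$, and let $u',v'$ be obtained from $u,v$ by exchanging the entries $i$ and $j$. Then
$$\psi(u',v')=\frac{b(v_j/v_i)}{b(u_j/u_i)}\,\psi(u,v).$$
\end{proposition}
{\bf Proof:} Put $F(y)=(ty)_\infty/(qy)_\infty$ and $G(y)=(qy/t)_\infty/(y)_\infty$, so that $b=FG$. The exchange merely permutes the factors of (\ref{psi}), except for the two indexed by $(i,j)$. Their product
$$\pi_{ij}=\frac{F(u_j/u_i)\,G(v_j/u_i)}{F(u_j/v_i)\,G(v_j/v_i)}$$
is replaced by $\pi_{ji}$. The function $H(y)=F(y)G(1/y)=\Theta(ty)/\Theta(qy)$ satisfies $H(qy)=(q/t)H(y)$. Therefore
$$\frac{\pi_{ij}\,b(v_j/v_i)}{\pi_{ji}\,b(u_j/u_i)}=\frac{H(v_j/v_i)}{H(u_j/v_i)}\cdot\frac{H(u_i/v_j)}{H(u_i/u_j)}=(q/t)^{-\theta_j}(q/t)^{\theta_j}=1.\qquad\Box$$

\subsection{Summation over one row.}
Let $u=(u_i)_{i\le a+1}$ and $w=(q^{-m_i}u_i)_{i<a}$, with integers $m_i\ge0$ and $M=\sum m_i<\infty$. Put $\xi=u_{a+1}/u_a$ and
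$$K(u,w;z)=\sum_\theta\psi(u,v)\,\psi(v,w)\,z^{\sum_i\theta_i},\qquad v=(q^{-\theta_i}u_i)_{i\le a},$$
where $0\le\theta_i\le m_i$ for $i<a$, and $\theta_a\ge0$ is unrestricted.

\begin{proposition}\label{braid}
Let $u'$ be $u$ with $u_a$ and $u_{a+1}$ exchanged. There are rational functions $c_j(u)$ such that
\begin{equation}
K(u,w;z)=\sum_{j=0}^Mc_j(u)\,z^j\phi(z;q^{2j-M}\xi),
\label{finite}
\end{equation}
and
\begin{equation}
K(u,w;z)=z^M\bigl(A(z,\xi)K(u,w;1/z)+B(z,\xi)K(u',w;1/z)\bigr).
\label{local}
\end{equation}
\end{proposition}
{\bf Proof:} Only finitely many $u_i$ occur in $K$, so we may number them $1,\dots,a+1$. By triangularity $K$ has a unique expansion of the form (\ref{finite}) with $j$ running over all nonnegative integers, and the $c_j$ are rational.

Treat $q,t$ as indeterminates and specialize $u_i=q^{\lambda_i}t^{-i}$, where $\lambda$ is a partition with $\lambda_i-\lambda_{i+1}\ge M$ for $i\le a$. No denominator vanishes, and the terms with $\theta_a>\lambda_a-\lambda_{a+1}$ are zero. With $\nu=(\lambda_i-m_i)_{i<a}$, the tableau formula \cite[VI.7]{M} gives
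$$x_1^{\lambda_a+M}x_2^{\lambda_{a+1}}K(u,w;x_2/x_1)=P_{\lambda/\nu}(x_1,x_2).$$
If $P_\mu$ occurs in $P_{\lambda/\nu}$, then $P_\lambda$ occurs in $P_\mu P_\nu$. Now $P_\mu$ is a combination of products of at most $\mu_1$ elementary symmetric functions, and each of these adds a vertical strip. As $\nu_a=0$, we get $\mu_1\ge\lambda_a$. By (\ref{two}) the $j$th term of the expansion corresponds to $\mu=(\lambda_a+M-j,\lambda_{a+1}+j)$. So $c_j$ vanishes at the chosen point if $j>M$. Such points are Zariski dense, which proves (\ref{finite}).

Next let $u_{a+1}\to q^{-L}u_a$, with $L$ so large that $L>M$ and all the $c_j(u),c_j(u')$ stay regular. The factors of $\psi(u,v)$ with $i=a$ multiply to $\phi_{\theta_a}(\xi)$. The other factors, and $\psi(v,w)$, are regular, and for fixed $v,w$ they are symmetric in $u_a,u_{a+1}$. In the limit $v_a=q^{-(\theta_a-L)}u'_a$. Hence (\ref{res}) gives
$$\lim\,(1-q^L\xi)K(u,w;z)=C_L\,z^LK(u',w;z).$$
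Substitute (\ref{finite}) on both sides, use (\ref{res}) on the left, and compare the coefficients of $z^{L+M-j}\phi(z;q^{L+M-2j})$. This yields
$$c_j(u)\,C_{L+M-2j}=C_L\,c_{M-j}(u')\qquad\text{at }\xi=q^{-L}.$$
By (\ref{ratio}) this is the identity of rational functions
\begin{equation}
c_j(u)\,\frac{b(q^{2j-M}\xi)}{b(\xi)}=c_{M-j}(u')
\label{sym}
\end{equation}
restricted to $\xi=q^{-L}$. There are infinitely many such $L$, so (\ref{sym}) holds identically.

Now apply (\ref{watson}) to each term of (\ref{finite}). By (\ref{quasi}) the terms containing $A$ add up to $z^MA(z,\xi)K(u,w;1/z)$. By (\ref{sym}) the terms containing $B$ add up to $z^MB(z,\xi)K(u',w;1/z)$. $\Box$

\section{Rank one connection coefficients continue the Ruijsenaars functions to all zones}

Let $\Omega_r=\{z\in\mathbb C^N:|z_1\cdots z_N|<r\}$.

\begin{theorem}{\rm(Non-stationary case)}\label{th1}
Assume (\ref{dio}).

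1. There is $r>0$ such that for every $w\in W$ the power series $\Pi(x)f(x;ws)$ converges absolutely on $\Omega_r$. Thus $f$ is meromorphic on $\Omega_r$, with poles at most at the zeros of $\Pi$. For $0<|p|<r$ it satisfies (\ref{conn}) for every $a$.

2. If $|\kappa|>1$, one can take $r=\min(1,|t/q|^N)$.
\end{theorem}

\begin{remark}\rm
The value $r=1$ cannot be increased in general. For $t=q$ all the $\psi$ equal $1$, and
$$\Pi f=(p;p)_\infty^{-N}\prod_{i=1}^N\ \prod_{j>i,\ j\not\equiv i}(qx_j/x_i)_\infty .$$
If $|qx_2/x_1|>1$, the zeros of this function in $p$ accumulate at the unit circle. We do not claim that our radius is optimal for $|t|<|q|$. For $|\kappa|\le1$, and in the next theorem, we obtain only small $p$.
\end{remark}

\begin{theorem}{\rm(Elliptic Ruijsenaars system)}\label{th2}
Let $\kappa=1$ and let $s$ be generic. There is $r>0$ such that the $N!$ series $\Pi(x)g(x;ws)$ converge absolutely on $\Omega_r$. For every $a$ and $0<|p|<r$, with $\xi=s_{a+1}/s_a$,
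\begin{equation}
g(x;s)=A(z_a,\xi)\,g(\sigma_ax;s)+\frac{\nu_a(s;p)}{\nu_a(\sigma_as;p)}\,B(z_a,\xi)\,g(\sigma_ax;\sigma_as).
\label{conn2}
\end{equation}
Here $\nu_a(s;p)=1+O(p)$ is the coefficient of the term with $\gamma=0$ when $g$ is expanded in the series $x^\gamma\phi(z_a;q^{\gamma_{a+1}-\gamma_a}\xi)$, $\gamma\in\mathbb Z^N$, $\gamma_{N+1}=\gamma_1$. It is holomorphic and nonzero for $|p|<r$.
\end{theorem}

\begin{corollary}
The function $f(x_1,\dots,px_i,\dots,x_N;s)$ is a linear combination of at most $2^{N-1}$ functions $f(x;s')$, with coefficients made of products of $N-1$ factors $A$ and $B$. Likewise the $N!$ functions $g(x;ws)$ satisfy a closed first order system of difference equations with step $p$, whose coefficients are built from theta functions with nome $q$.
\end{corollary}
{\bf Proof:} Let $(\omega x)_i=x_{i+1}$. By the definitions, $f(\omega x;\omega s)=f(x;s)$, and the same is true for $g$. The shift $x_i\mapsto px_i$ is a product of $\omega$ and $N-1$ reflections $\sigma_a$. Apply (\ref{conn}) or (\ref{conn2}) to each of these reflections. $\Box$

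\medskip
{\bf Proof of theorem \ref{th1}:}

There are three steps. Proposition \ref{formal} proves (\ref{conn}) formally in all the variables except $z_a$. Proposition \ref{bound} gives convergence in one polydisc. Proposition \ref{cont} spreads the convergence by means of $W$.

The {\it $a$-component of degree $m$} of a power series in $z$ is the sum of its terms of total degree $m$ in the variables $z_k$, $k\not\equiv a$. The substitution $\sigma_a$ preserves this degree.

\begin{proposition}\label{formal}
Let $\xi=s_{a+1}/s_a$. Each $a$-component of $f(x;s)$ is a finite linear combination of monomials times functions $\phi(z_a;q^n\xi)$, $n\in\mathbb Z$. Formula (\ref{conn}) holds for the $a$-components of each degree.
\end{proposition}
{\bf Proof:} By continuity we may take $t$ in general position. Call a {\it frame} what remains of a pattern when the rows $k\equiv a$ are deleted. There are finitely many frames of each degree. Fix one, and put $z=z_a$,
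$$n_0=\sum_{i\le a}d^{a+1}_i,\qquad M=\sum_{i<a}(d^{a-1}_i-d^{a+1}_i),\qquad e=d^{a+1}_a-d^{a+1}_{a+1},$$
$$X(x)=z^{n_0}\prod_{k=a+1}^{a+N-1}z_k^{|d^k|},\qquad \Psi=\prod_{k=a+2}^{a+N-1}\psi(u^k,u^{k-1}).$$
Summing (\ref{f}) over the deleted row, we see that the frame contributes
$$S(x)=\Psi\,X(x)\,K(u,w;z),\qquad u=u^{a+1},\quad w=u^{a-1}.$$
Since $u_{a+1}/u_a=q^e\xi$, the first assertion follows from (\ref{finite}).

We have $|d^{a-1}|+|d^{a+1}|-2n_0=M-e$, so $X(\sigma_ax)=z^{M-e}X(x)$. Therefore (\ref{local}) and (\ref{quasi}) give
\begin{equation}
S(x)=A(z,\xi)S(\sigma_ax)+B(z,\xi)\,\frac{b(q^e\xi)}{b(\xi)}\,\Psi\,z^MX(x)\,K(u',w;1/z).
\label{frame}
\end{equation}

For $k\not\equiv a$ the index set of the $k$th row is stable under $\sigma_a$. So $\tilde d^k_i=d^k_{\sigma_a(i)}$ defines an involution on frames which preserves each $|d^k|$. Mark by a tilde the objects built from $\tilde d$ and $\sigma_as$. Then $\tilde u^k=\sigma_au^k$, $\tilde n_0=n_0-e$, $\tilde e=-e$ and $\tilde M=M$. Hence $\tilde X(\sigma_ax)=z^MX(x)$. Put
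$$\mathcal B_k=\prod_{i\equiv a,\ i<k}\frac{b(u^k_{i+1}/u^k_i)}{b(\xi)}\qquad(k\not\equiv a).$$
Almost all factors equal $1$, and $\mathcal B_{k+N}=\mathcal B_k$. By proposition \ref{swap}, the $k$th factor of $\Psi$ is multiplied by $\mathcal B_{k-1}/\mathcal B_k$ on passing to $\tilde\Psi$. Thus
$$\tilde\Psi=\Psi\,\mathcal B_{a+1}/\mathcal B_{a-1}.$$
The pair $(\sigma_au,\sigma_aw)$ is obtained from $(u',w)$ by the exchanges with $i\equiv a$, $i<a$. Make the same exchanges in the summation variable $v$ and apply proposition \ref{swap} to both factors of each term of $K$. The contributions of $v$ cancel, and
$$K(\sigma_au,\sigma_aw;z)=\frac{b(q^e\xi)}{b(\xi)}\,\frac{\mathcal B_{a-1}}{\mathcal B_{a+1}}\,K(u',w;z).$$
So the last term of (\ref{frame}) is $B(z,\xi)\tilde S(\sigma_ax)$. It remains to sum over the frames of a given degree. $\Box$

\begin{proposition}\label{bound}
There is $\rho_0\in(0,1]$ such that all the series $f(x;ws)$, $w\in W$, converge absolutely for $|z_1|,\dots,|z_N|<\rho_0$. If $|\kappa|>1$, one can take $\rho_0=\min(1,|t/q|)$.
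\end{proposition}
{\bf Proof:} Fix a point of the $W$-orbit and call it $s$ again. The letter $C$ will denote constants which are the same for the whole orbit, and $C_s$ constants which may depend on the point.

Take a pattern of total degree $n\ge1$ and put $\theta_{ik}=d^{k-1}_i-d^k_i$. Then
$$n=\sum_{k=1}^N\sum_{i<k}(k-i)\theta_{ik}.$$
So these patterns correspond to $N$-tuples of partitions of total size $n$, and there are $e^{O(\sqrt n)}$ of them. The set $J$ of pairs $(i,k)$ with $1\le k\le N$ and $\theta_{ik}>0$ has at most $N\sqrt{2n}$ elements. With $\tau=t/q$, the coefficient of the pattern in (\ref{f}) is
$$c(d)=\prod_{(i,k)\in J}\ \prod_{h=0}^{\theta_{ik}-1}\Bigl(\ \prod_{i<j\le k}\frac{1-\tau Y_j}{1-Y_j}\prod_{i\le j<k}\frac{1-Y'_j/\tau}{1-Y'_j}\Bigr),$$
where $Y_j=q^{h+1}u^k_j/u^k_i$ and $Y'_j=q^hu^{k-1}_j/u^k_i$. There are $2n$ fractions in all, and $|Y'_i|\ge|q|^{-1}$.

\smallskip
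{\it General $\kappa$.} Let $\delta_{i\ell}=\inf_{m\in\mathbb Z}|1-q^ms_{i+\ell}/s_i|\le1$. Suppose that $\ell<\ell'$, $\ell\equiv\ell'$ and $\delta_{i\ell},\delta_{i\ell'}<\varepsilon\le1/2$. Then $|1-q^m\kappa^{(\ell'-\ell)/N}|<4\varepsilon$ for some $m$. By (\ref{dio}), $\ell'-\ell\ge C^{-1}\varepsilon^{-1/\alpha}$. Hence at most $N+CL\varepsilon^{1/\alpha}$ indices $\ell\le L$ have $\delta_{i\ell}<\varepsilon$, and there are none if $\varepsilon<C_s^{-1}L^{-\alpha}$. Integrating this count against $d\varepsilon/\varepsilon$ we obtain
$$\sum_{\ell=1}^L\log(1/\delta_{i\ell})\le CL+C_s\log(2L).$$
Choose a disc around $1$ which meets each coset of $q^{\mathbb Z}$ in at most one point. For fixed $i,k,j$, at most one $h$ puts $Y_j$ in this disc, and at most one puts $Y'_j$ there. These two fractions are bounded by $C/\delta_{i,j-i}$, and all the others by $C$. Therefore
$$|c(d)|\le C^n\prod_{(i,k)\in J}\prod_{\ell=1}^{k-i}\delta_{i\ell}^{-2}\le C^n\exp\bigl(C_s\sqrt n\,\log(2n)\bigr),$$
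which proves the first assertion.

\smallskip
{\it The case $|\kappa|>1$.} Put $\langle Y\rangle=\min(|Y|,1/|Y|)$. Each fraction satisfies
$$\Bigl|\frac{1-\tau^{\pm1}Y}{1-Y}\Bigr|\le|\tau|^{\pm\chi}\exp\bigl(C_s\langle Y\rangle\log(2n)\bigr),$$
where $\chi=1$ if $|Y|>1$ and $\chi=0$ otherwise. This is clear for $\langle Y\rangle\le1/2$, and it follows from (\ref{dio}) for $\langle Y\rangle>1/2$.

Fix $i,k,h$. We have $|Y'_j|\ge|Y_j|$ for $i<j<k$, and $|Y'_i|>1$. So at least as many of the $Y'_j$ as of the $Y_j$ exceed $1$ in modulus. The total exponent of $|\tau|$ therefore lies between $-n$ and $0$.

Now fix $(i,k)\in J$. For fixed $j$, the sum of $\langle Y_j\rangle$ over $h$ is at most $C$, because the $Y_j$ form a geometric progression. For fixed $h$, the sum over $j$ is also at most $C$, because
$$|u^k_{j+N}|=|\kappa|\,|u^{k-N}_j|\ge|\kappa|\,|u^k_j|.$$
The same holds for the $Y'_j$. So the pair $(i,k)$ contributes to $\sum\langle Y\rangle$ at most
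$$C\min(\theta_{ik},k-i)\le C\sqrt{(k-i)\theta_{ik}}.$$
By the Cauchy--Schwarz inequality the whole sum is at most $C\sqrt{n|J|}\le Cn^{3/4}$. Thus
$$|c(d)|\le\max(1,|q/t|)^n\exp\bigl(C_s\,n^{3/4}\log(2n)\bigr).\qquad\Box$$

\begin{proposition}\label{cont}
Let $h(x;s)$ be power series in $z$, indexed by the points $s$ of a $W$-orbit on which $s_{a+1}/s_a\notin q^{\mathbb Z}$ for all $a$. Let $0<\rho_0\le1$. Suppose that for all $s$ and $a$:
\begin{itemize}
\item[(i)] $h(x;s)$ converges absolutely for $|z_1|,\dots,|z_N|<\rho_0$;
\item[(ii)] each $a$-component of $(qz_a/t)_\infty h(x;s)$ is entire in $z_a$;
\item[(iii)] with $\xi=s_{a+1}/s_a$, the identity
$$h(x;s)=A(z_a,\xi)h(\sigma_ax;s)+\zeta(p)B(z_a,\xi)h(\sigma_ax;\sigma_as)$$
holds for the $a$-components, where $\zeta$ is a power series, depending on $s$ and $a$, which converges for $|p|<\rho_0^N$.
\end{itemize}
Then all the series $\Pi h$ converge absolutely on $\Omega_{\rho_0^N}$, and (iii) is an identity of meromorphic functions for $0<|p|<\rho_0^N$.
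\end{proposition}
{\bf Proof:} Write $E(x;s)=\Pi(x)h(x;s)=\sum_\beta e_\beta(s)z^\beta$. The substitution $\sigma_a$ permutes the factors of $\Pi$ other than $(qz_a/t)_\infty$, and the $a$-components of their product are polynomials. Hence the $a$-components of $E$ are entire, and they satisfy
\begin{equation}
E(x;s)=\frac{(qz_a/t)_\infty}{(q/tz_a)_\infty}\Bigl(A\,E(\sigma_ax;s)+\zeta B\,E(\sigma_ax;\sigma_as)\Bigr).
\label{E}
\end{equation}
The moduli of the poles in $z_a$ of the two coefficients lie in a countable set which does not depend on $s$.

Let $\mathcal R$ be the set of $\rho\in\mathbb R_{>0}^N$ such that $\rho_1\cdots\rho_N<\rho_0^N$ and $\sup_\beta|e_\beta(s)|\rho^\beta<\infty$ for every $s$. It is convex in the coordinates $\log\rho_k$, and it is stable under decreasing a coordinate. On its interior $\mathcal R^\circ$ all the series $E$ converge absolutely.

We claim that $\sigma_a\mathcal R^\circ\subset\mathcal R^\circ$. Let $\rho\in\mathcal R^\circ$ be such that $1/\rho_a$ is not one of the exceptional moduli. By (\ref{E}), the $a$-components of $E(x;s)$ are bounded on the torus with radii $\sigma_a\rho$, uniformly in the degree. They are entire, so Cauchy's inequalities give $\sigma_a\rho\in\mathcal R$. Thus $\mathcal R$ contains a dense subset of the open set $\sigma_a\mathcal R^\circ$. Being stable under decreasing the coordinates, it contains the whole of that set.

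By (i), $(\varrho,\dots,\varrho)\in\mathcal R^\circ$ for $0<\varrho<\rho_0$. The group $W$ contains the translations $x_i\mapsto p^{\gamma_i}x_i$ with $\sum\gamma_i=0$. In logarithmic coordinates the images of our point under them form a full lattice in the hyperplane $\rho_1\cdots\rho_N=\varrho^N$. By convexity the entire hyperplane lies in $\mathcal R^\circ$. This proves the convergence. Summing (\ref{E}) over the degrees proves the last assertion. $\Box$

\begin{remark}\rm
The use of a convex $W$-invariant domain of convergence is familiar from the theory of Kac--Moody characters; see \cite[Chapters 10, 11]{Kac}.
\end{remark}

By propositions \ref{formal} and \ref{bound}, the series $f$ satisfy the hypotheses of proposition \ref{cont} with $\zeta=1$. This gives both parts of theorem \ref{th1}, with $r=\rho_0^N$. $\Box$

\medskip
{\bf Proof of theorem \ref{th2}:}

We check the hypotheses of proposition \ref{cont} for $g$. The orbit of $s$ is now finite, and by cyclic symmetry it is enough to take $a=1$. Put
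$$z=z_1,\qquad \xi=s_2/s_1,\qquad s'=\sigma_1s,\qquad \Phi_\gamma^s=x^\gamma\phi(z;q^{\gamma_2-\gamma_1}\xi).$$
Let $\mathcal V^s$ be the $\mathbb C[p]$-span of the $\Phi^s_\gamma$, $\gamma\in\mathbb Z^N$. The grading by $1$-components is given by $\deg x_1=\deg x_2=0$, $\deg x_i=i-2$ for $3\le i\le N$, and $\deg p=N-1$.

\begin{proposition}\label{formal2}
The $1$-components of $g(x;s)$ lie in $\mathcal V^s$, and (\ref{conn2}) holds for them.
\end{proposition}
{\bf Proof:} Let $\mathcal A$ be the algebra generated by $p$, $\mathcal M$, $T_3,\dots,T_N$ and the Laurent polynomials in $x_1,\dots,x_N$ which are symmetric in $x_1,x_2$. We need three facts.

(a) {\it The homogeneous components $D_m$ of $D$ lie in $\mathcal A$.} Indeed, $D$ commutes with $\sigma_1$, so
$$D_m=h\,\frac{tx_1-x_2}{x_1-x_2}T_1+(h\circ\sigma_1)\frac{tx_2-x_1}{x_2-x_1}T_2+\sum_{i\ge3}h_iT_i$$
with Laurent polynomials $h,h_i$, where the $h_i$ are symmetric in $x_1,x_2$. Write $h=h'+h''x_1$ with $h',h''$ symmetric. Then the first two terms add up to $h'\mathcal M+h''[\mathcal M,x_1+x_2]/(q-1)$.

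(b) {\it For $P\in\mathcal A$ the operator $P^s$ preserves $\mathcal V^s$.} The operators $\mathcal M^s$ and $T_i$, $i\ge3$, are diagonal on the $\Phi^s_\gamma$. Multiplication by $x_1+x_2$ is given by (\ref{pieri}), and symmetric monomials only shift $\gamma$. In particular, $D_0=t^{N-2}\mathcal M+\sum_{i\ge3}t^{N-i}T_i$ satisfies
$$D_0^s\Phi^s_\gamma=\Bigl(\sum_is_iq^{\gamma_i}\Bigr)\Phi^s_\gamma .$$

(c) {\it For $P\in\mathcal A$,}
\begin{equation}
P^s\Phi^s_0=A\cdot(P^s\Phi^s_0)\circ\sigma_1+B\cdot(P^{s'}\Phi^{s'}_0)\circ\sigma_1 .
\label{Pconn}
\end{equation}
Indeed, by (\ref{quasi}), for any function $h$,
$$T_i^s(A\cdot h\circ\sigma_1)=A\cdot(T^s_{\sigma_1(i)}h)\circ\sigma_1,\qquad T_i^s(B\cdot h\circ\sigma_1)=B\cdot(T^{s'}_{\sigma_1(i)}h)\circ\sigma_1 .$$
Since $P$ commutes with $\sigma_1$, it suffices to apply $P^s$ to (\ref{watson}).

\smallskip
We now construct $P_m\in\mathcal A$ and $\epsilon_m\in\mathbb C[p]$ of degree $m$, with $P_0=1$, such that $\hat g^s=\sum_mP_m^s\Phi_0^s$ and $\hat g^{s'}=\sum_mP_m^{s'}\Phi_0^{s'}$ are eigenfunctions of $D^s$ and $D^{s'}$ with eigenvalue $\sum\epsilon_m$. The point is that the same operators serve for $s$ and $s'$. They will commute with a common rescaling of the $x_i$, so only $\gamma$ with $\sum\gamma_i=0$ will occur.

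Suppose that the terms of degree less than $m$ are known, and put
$$R=\sum_{l=1}^mD_lP_{m-l}-\sum_{l=1}^{m-1}\epsilon_lP_{m-l}.$$
By (a) and (b), $R^s\Phi_0^s$ and $R^{s'}\Phi_0^{s'}$ are finite sums of eigenvectors of $D_0^s$ and $D_0^{s'}$. By (G3), their parts with eigenvalue $\epsilon_0$ are $\eta\,\Phi^s_0$ and $\eta'\Phi_0^{s'}$, with $\eta,\eta'\in\mathbb C[p]$. Let $\Lambda$ be the finite set of the other eigenvalues which occur in either sum. Choose polynomials $\pi_0,\pi_1$ with
$$\pi_0(\epsilon_0)=1,\quad\pi_1(\epsilon_0)=0,\qquad \pi_0(y)=0,\quad\pi_1(y)=\frac1{\epsilon_0-y}\quad(y\in\Lambda).$$
Formula (\ref{Pconn}) for $P=\pi_0(D_0)R$, compared with (\ref{watson}), gives $(\eta-\eta')B=0$. By (G1) $B\ne0$, so $\eta=\eta'$. Put $\epsilon_m=\eta$ and $P_m=\pi_1(D_0)R$. Then
$$(D_0^s-\epsilon_0)P_m^s\Phi^s_0+R^s\Phi_0^s=\epsilon_m\Phi^s_0,$$
and the same holds for $s'$. This is the eigenvalue equation in degree $m$.

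Next we show that $g(x;s)=\nu\hat g^s$ for some $\nu\in1+p\,\mathbb C[[p]]$. In degree $0$ both sides are $\Phi^s_0$. Suppose that $\nu$ is chosen so that the two series, and the two eigenvalues, agree in degrees less than $m$. Then $D_0^s-\epsilon_0$ sends the difference of the series in degree $m$ to $\Phi_0^s$ times the difference of the eigenvalues in degree $m$. Expand the difference of the series triangularly in the $p^n\Phi^s_\gamma$; the expansion may be infinite in the direction of $z$. The operator $D_0^s$ acts diagonally on it. So by (G3) the eigenvalues agree in degree $m$, and the difference lies in $\mathbb C[p]\Phi^s_0$. It can be absorbed in $\nu$.

Since $\pi_1(\epsilon_0)=0$, the coefficient of $\Phi_0^s$ in $\hat g^s$ is $1$. Therefore $\nu=\nu_1(s;p)$. The same applies to $s'$, and (\ref{conn2}) follows from (\ref{Pconn}) for the $P_m$. $\Box$

\begin{proposition}\label{bound2}
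The series $g(x;s)$ converges near $z_1=\dots=z_N=0$, and $\nu_1(s;p)$ converges near $p=0$.
\end{proposition}
{\bf Proof:} Local convergence of $g$ is due to \cite{LNS2}. We include a short argument under our hypotheses.

Write each monomial as $z^\beta=p^nx^\gamma$ with $\sum\gamma_i=0$, and put $w_\beta=\max_i|q^{\gamma_i}|\ge1$. Consider the vectors with entries in $\{0,1,q,q^2,\dots\}$ which have some entry equal to $1$. They form a compact set, on which $\sum s_iy_i$ does not vanish by (G2). Hence $|\sum s_iq^{\gamma_i}|\ge c_1w_\beta$ for some $c_1>0$. Only finitely many $\gamma$ have $w_\beta$ below a given bound. So by (G3) there is $c_2>0$ with
\begin{equation}
\Bigl|\sum_is_iq^{\gamma_i}-\epsilon_0\Bigr|\ge c_2w_\beta\qquad(\gamma\ne0).
\label{gap}
\end{equation}

For $h=\sum h_\beta z^\beta$ let $\|h\|=\sum|h_\beta|\varrho^{|\beta|}$ and $\|h\|'=\sum w_\beta|h_\beta|\varrho^{|\beta|}$. Put $\mathcal L=\sum s_iT_i$ and $U=D^s-\mathcal L=\sum s_i(V_i-1)T_i$. Then $\|Uh\|\le\varepsilon\|h\|'$, where $\varepsilon\to0$ as $\varrho\to0$. Let $Q$ delete the monomials $p^n$, $n\ge0$. The conditions defining $g$ are equivalent to $\epsilon=\epsilon_0+(1-Q)Ug$ together with
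$$g=1+(\mathcal L-\epsilon_0)^{-1}Q\bigl(g\cdot(1-Q)Ug-Ug\bigr).$$
The norm $\|\cdot\|$ is submultiplicative and at most $\|\cdot\|'$. By (\ref{gap}), for small $\varrho$ the right side is therefore a contraction of the ball $\|g-1\|'\le1$. Its fixed point is the formal solution, which thus converges.

The quotient $(1-ty)/(1-qy)$ is bounded on $q^{\mathbb Z}\xi$. Hence $|\phi_n(q^j\xi)|\le C^n$, uniformly in $j\in\mathbb Z$. Inverting a unitriangular matrix, we see that the coefficient $\phi^*_k$ of $\phi(z;\xi)$ in the expansion of $z^{-k}$ in the series $z^j\phi(z;q^{2j}\xi)$ satisfies $|\phi^*_k|\le(2C)^k$. Now
$$\nu_1(s;p)=\sum_{n\ge0}p^n\sum_{k=0}^n\phi_k^*\,g_{nk},$$
where $g_{nk}$ is the coefficient of $p^nz^{-k}$ in $g$. Since $|g_{nk}|\le2\varrho^{-Nn}$, the series converges for small $p$. $\Box$

\medskip
Choose $\rho_0\le1$ so small that the finitely many series $g(x;ws)$ converge for $|z_k|<\rho_0$, and the finitely many $\nu_a(ws;p)$ converge and do not vanish for $|p|<\rho_0^N$. By proposition \ref{formal2}, all the hypotheses of proposition \ref{cont} hold. This proves theorem \ref{th2} with $r=\rho_0^N$. $\Box$

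\end{document}
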